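\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ho}{H^1_{\rm odd}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[On the lifetime of the beating in NLS]{On the lifetime of the beating between resonant modes in a nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

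\begin{abstract}
For the equation
$$ i\psi_t=-\psi_{xx}\pm2\cos 2x\ |\psi|^2\psi,\quad x\in S^1,\ t\in\R,$$
Gr\'ebert and Villegas-Blas described an exchange of energy between the modes $e^{ix}$ and $e^{-ix}$, for data of size $\e$, up to times of order $\e^{-5/2}$. We prove that this beating lasts until the time $\e^{-c/\e^2}$, for every $c<4$. The result is stable under analytic Hamiltonian perturbations of higher order with the same symmetries. In that class it is optimal up to the value of $c$: we construct a perturbation for which the beating has stopped for good at time $\e^{-c/\e^2}$, for every $c>8$. We also show that, for the datum $\e(\cos x+\sin x)$, the formula with the constant frequency $2\e^2$ holds exactly on times $o(\e^{-6})$, and that a change of size $O(\e^3)$ in this datum gives a solution which beats forever.
\end{abstract}

\maketitle

\section{Introduction}

We study small solutions of the nonlinear Schr\"odinger equation on the circle $S^1=\R/2\pi\Z$
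\begin{equation}\label{nls}
i\psi_t=-\psi_{xx}\pm2\cos 2x\ |\psi|^2\psi .
\end{equation}
We write $\psi=\sum_k\hat\psi_ke^{ikx}$ and normalize $dx$ to have total mass one. When a potential makes the linear frequencies nonresonant, the actions $|\hat\psi_k|^2$ of small smooth solutions are almost conserved for polynomially long times \cite{BG06}. In \eqref{nls}, on the contrary, the modes $1$ and $-1$ have the same frequency, and the factor $\cos 2x$ couples them. Set
$$J(\psi)=|\hat\psi_1|^2+|\hat\psi_{-1}|^2,\qquad D(\psi)=|\hat\psi_1|^2-|\hat\psi_{-1}|^2 .$$
In the 2010 preprint of \cite{GV11}, Gr\'ebert and Villegas-Blas proved that the solution with datum $\e(\cos x+\sin x)$ satisfies
\begin{equation}\label{GV}
J=\e^2+O(\e^3),\qquad D=\pm\e^2\sin2\e^2t+O(\e^{9/4})\qquad\text{for }|t|\le\e^{-9/4}.
\end{equation}
The published version treats the data $\e(Ae^{ix}+Be^{-ix})$ with $A^2\ne B^2$ and reaches times of order $\e^{-5/2}$. We know of no longer time for this equation. Beating has since been found, on finite time intervals, in other models \cite{GT12,HT13,GPT13,GGMP21}. For the quintic equation, Haus and Procesi \cite{HP17} constructed Cantor families of quasi-periodic solutions which beat for all times. Their KAM method selects the initial data and does not apply to a prescribed one.

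The data above belong to the invariant space
$$\Ho=\{\psi\in H^1(S^1)\mid\psi(x+\pi)=-\psi(x)\},$$
which is spanned by the modes of odd index. We work in this space, and we allow terms of higher order:
\begin{equation}\label{nlsG}
i\psi_t=-\psi_{xx}\pm2\cos 2x\ |\psi|^2\psi+\partial_{\bar\psi}G(\psi).
\end{equation}
A real function $G$, defined near $0$ in $\Ho$ with $G(0)=0$, is called \emph{admissible} if it has the two following properties. It is invariant under the gauge transformations $\psi\mapsto e^{i\varphi}\psi$ and the reflection $\psi(x)\mapsto\psi(-x)$. The map $\partial_{\bar\psi}G$ is real analytic with values in $\Ho$, and is $O(\|\psi\|_{H^1}^5)$. Examples are $G=0$ and $G=\int f(x,|\psi|^2)dx$, where $f(x,s)=O(s^3)$ is analytic, and is even and $\pi$-periodic in $x$.

\begin{theorem}\label{main}
Let $G$ be admissible, $|A|^2+|B|^2=1$, $A^2\neq B^2$, $C_0>0$ and $0<c<4$. For $\e$ small enough, let $\psi(0)\in\Ho$ satisfy
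\begin{equation}\label{data}
\|\psi(0)-\e(Ae^{ix}+Be^{-ix})\|_{H^1}\le C_0\e^3 .
\end{equation}
Then the solution of \eqref{nlsG} is global, and $J(\psi(t))=\|\psi(0)\|_{L^2}^2+O(\e^4)$ for all $t\in\R$. Moreover, for $|t|\le T_\e:=\e^{-c/\e^2}$,
\begin{equation}\label{beat}
\left\{\begin{array}{l}
J(\psi(t))=\|\psi(0)\|^2_{L^2}+O(\e^6),\\[2pt]
D(\psi(t))=\e^2\Re\big[(A+B)(\bar A-\bar B)e^{\mp i\Theta(t)}\big]+O(\e^4),
\end{array}\right.
\end{equation}
where $\Theta$ is a real Lipschitz function with $\Theta(0)=0$ and $\dot\Theta=2\e^2+O(\e^4)$. The constants depend only on $G,A,B,C_0,c$.
\end{theorem}

Thus the two modes go on exchanging energy, with the undiminished amplitude $\e^2|A^2-B^2|$, until the time $\exp(c\,\e^{-2}\log\frac1\e)$. The phase $\Theta$ cannot be replaced by $2\e^2t$. The next theorem gives the exact range of validity of the formula in \eqref{GV}.

\begin{theorem}\label{phase}
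If $G=0$ and $\psi(0)=\e(\cos x+\sin x)$, then for $|t|\le T_\e$
$$D(\psi(t))=\pm\e^2\sin\Theta(t)+O(\e^4),\qquad\tfrac1{10}\e^6\le\dot\Theta-2\e^2\le\tfrac14\e^6 .$$
Consequently there is $C>0$ such that, for $C\e^{-4}\le T\le\e^{-6}$,
\begin{equation}\label{sharp}
\tfrac1{50}\,\e^8T\le\sup_{|t|\le T}\big|D(\psi(t))\mp\e^2\sin2\e^2t\big|\le\e^8T .
\end{equation}
\end{theorem}

One would like to take $T_\e=\infty$ in Theorem \ref{main}. This is false, and the order of $\log T_\e$ cannot be improved.

\begin{theorem}\label{stop}
There exist an admissible $G$, a sequence $\e_n\to0$ and solutions $\psi_n$ of \eqref{nlsG}, with the sign $+$, such that $\psi_n(0)=\e_n(\cos x+\sin x)+O(\e_n^3)$ in $\Ho$ and, for every $c>8$,
$$\sup\big\{|D(\psi_n(t))|\ :\ t\ge\e_n^{-c/\e_n^2}\big\}=o(\e_n^2).$$
\end{theorem}

On the other hand, for equation \eqref{nls} a perpetual beating occurs next to the datum of \eqref{GV}, with no exceptional value of $\e$.

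\begin{theorem}\label{forever}
For every $\e$ small enough there exist $\nu=\e^2+O(\e^4)$ and a solution of \eqref{nls} with $\psi(0)=\e(\cos x+\sin x)+O(\e^3)$ in $\Ho$ such that
$$J(\psi(t))=\e^2+O(\e^4),\qquad D(\psi(t))=\pm\e^2\sin2\nu t+O(\e^4)\qquad\text{for all }t\in\R.$$
\end{theorem}

We do not decide whether the solution of \eqref{nls} with the exact datum $\e(\cos x+\sin x)$ beats forever. We also leave open the range $4\le c\le8$.

The proof of Theorem \ref{main} shows that the energy of the modes $|k|\ge3$ is an adiabatic invariant. Averaging over one fast frequency, as in Neishtadt \cite{Nei84} and Benettin, Galgani and Giorgilli \cite{BGG87}, leads to times of the form $\exp(c\e^{-2})$. Such methods were brought to NLS by Bambusi \cite{Bam99} and P\"oschel \cite{Pos99}. We use this iteration, with a Fourier cutoff and weighted norms as in \cite{Pos93}. The additional factor $\log\frac1\e$ comes from the fact that the slow motion is, at first order, a rigid rotation. We keep this rotation in the homological equation and let its angle vary in a complex strip whose width is of order $\log\frac1\e$. That this width governs the transfer of energy is the idea of the Jeans--Landau--Teller method, see \cite{CBG92}.

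The example of Theorem \ref{stop} is nonlocal. Like those of Fayad \cite{Fay23}, it uses extra actions as parameters in front of resonant monomials of high degree. Yu and Li \cite{YL26} recently proved the optimality of other stability times by means of nonlocal equations with invariant finite dimensional blocks, in which an action term cancels the detuning. Our example has the same features. In Theorem \ref{forever}, small divisors are avoided by an arithmetic choice of the frequency, in the spirit of \cite{Bam00}.

Section 2 contains two successive normal forms. Theorems \ref{main} and \ref{phase} are deduced from them in Section 3. Theorems \ref{stop} and \ref{forever} are proved in Section 4, and Section 5 collects some comments.

\section{The normal form}

We take the sign $+$ throughout. The other sign follows, in Theorem \ref{main}, from the translation $x\mapsto x+\pi/2$, which preserves admissibility and replaces $(A,B)$ by $(iA,-iB)$. In Theorems \ref{phase} and \ref{forever} it follows from the reflection $x\mapsto\pi/2-x$, which fixes $\cos x+\sin x$ and changes the sign of $D$.

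Write $\psi=\sum_{k\text{ odd}}\xi_ke^{ikx}$ and $\|\psi\|^2=\sum k^2|\xi_k|^2$. Let $\Ec$ be the complexification of $\Ho$, in which $\xi$ and $\bar\xi$ are independent variables. We use the bracket
$$\{F,F'\}=-i\sum_k\big(\partial_{\xi_k}F\,\partial_{\bar\xi_k}F'-\partial_{\bar\xi_k}F\,\partial_{\xi_k}F'\big)=dF\cdot X_{F'},$$
and we denote by $\Phi^t_F$ the flow of the Hamiltonian vector field $X_F$. The Hamiltonian of \eqref{nlsG} is $H=M+h+P+G$, where
$$M=\sum|\xi_k|^2,\qquad h=\sum(k^2-1)|\xi_k|^2,\qquad P=\int\cos2x\,|\psi|^4dx .$$
The mass $M$ is conserved. We set $z=(\xi_k)_{|k|\ge3}$ and
$$a=\frac{\xi_1+\xi_{-1}}{\sqrt2},\quad b=\frac{\xi_1-\xi_{-1}}{\sqrt2},\quad K=|a|^2-|b|^2,\quad N=\sum_{|k|\ge3}|\xi_k|^2 .$$
Then $J=|a|^2+|b|^2=M-N$, $D=2\Re a\bar b$ and $K=2\Re\xi_1\bar\xi_{-1}$. The reflection fixes $a$ and changes the sign of $b$.

Since $k$ is odd, $k^2-1\in8\Z$. Hence the flow of $h$ has period $t_0=\pi/4$, and
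\begin{equation}\label{coercive}
8N\le h,\qquad\tfrac89\|z\|^2\le h\le\|z\|^2 .
\end{equation}
We write $\langle F\rangle=t_0^{-1}\int_0^{t_0}F\circ\Phi^t_h\,dt$. If $F$ is a polynomial, $F^{(d)}$ is its part of degree $d$ in $(z,\bar z)$.

\subsection{The normal form up to order 10}

\begin{proposition}\label{NF}
There is a real analytic canonical map $\tau$, defined near the origin of $\Ec$, such that
$$H\circ\tau=M+h+\sum_{j\ge1}F_j$$
and the following properties hold.
\begin{itemize}
\item[(i)] The map $\tau$ commutes with the gauge transformations and the reflection, $M\circ\tau=M$, and $\|\tau^{\pm1}(\zeta)-\zeta\|\le C\|\zeta\|^3$.
\item[(ii)] $F_j$ is homogeneous of degree $2j+2$, is invariant under both symmetries, and $\|X_{F_j}(\zeta)\|\le C^j\|\zeta\|^{2j+1}$.
\item[(iii)] For $j\le4$ one has $\{F_j,h\}=0$. In particular $F_j^{(1)}=0$, and each monomial of $F_j^{(2)}$ contains one factor $z$ and one factor $\bar z$.
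\item[(iv)] $F_1=\langle P\rangle$ and $F_1^{(0)}+F_1^{(2)}=K(M+N)$.
\item[(v)] If $G=0$, then
$$F_2^{(0)}=-\tfrac7{24}J^3+\tfrac16JD^2,\qquad F_3^{(0)}=\tfrac1{576}JK(34J^2-23D^2).$$
Moreover $h(\tau^{-1}(v))=-F_2^{(0)}(v)+O(\|v\|^8)$ for $v=\xi_1e^{ix}+\xi_{-1}e^{-ix}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F$ be a homogeneous polynomial whose vector field is bounded on the unit ball of $\Ec$. For instance $P$ is such a polynomial, since $H^1$ is an algebra. The flow of $h$ is isometric, so $\langle F\rangle$ and
$$\chi=t_0^{-1}\int_0^{t_0}t\,(F-\langle F\rangle)\circ\Phi_h^t\,dt$$
have the same property. One has $\langle\chi\rangle=0$ and, integrating by parts, $\{h,\chi\}+F=\langle F\rangle$. Thus $h\circ\Phi^1_\chi-h=\int_0^1(\langle F\rangle-F)\circ\Phi^t_\chi dt$ has an analytic vector field with values in $\Ec$.

Gauge invariance excludes odd degrees. We apply the construction successively to the terms of degree $4,6,8,10$, which gives polynomials $\chi_1,\dots,\chi_4$, and we set $\tau=\Phi^1_{\chi_1}\circ\dots\circ\Phi^1_{\chi_4}$. The $\chi_j$ inherit both symmetries. This gives (i) and (iii), and (ii) follows from the Cauchy inequalities.

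\smallskip
We turn to (iv). We have $\langle P\rangle=\frac12\sum\xi_{k_1}\xi_{k_2}\bar\xi_{k_3}\bar\xi_{k_4}$, the sum running over the odd quadruples such that
\begin{equation}\label{res}
k_1+k_2-k_3-k_4=\pm2,\qquad k_1^2+k_2^2=k_3^2+k_4^2 .
\end{equation}
Call a solution \emph{paired} if $\{|k_1|,|k_2|\}=\{|k_3|,|k_4|\}$. The solutions which contribute to $F_1^{(0)}$ or $F_1^{(2)}$ are paired. Conversely, suppose that $|k_1|=|k_3|$ and $|k_2|=|k_4|$. Each of $k_1-k_3$ and $k_2-k_4$ is either $0$ or twice an odd number. Their sum is $\pm2$, so one of them is $0$ and the other is $\pm2$. The paired solutions are therefore $(k,\pm1,k,\mp1)$, up to permutations within each side. Their total contribution is $JK+2NK=K(M+N)$.

\smallskip
It remains to prove (v). Set $p=|\xi_1|^2$ and $q=|\xi_{-1}|^2$, so that $4pq=J^2-D^2$. Since $\langle\chi_j\rangle=0$ we have $\chi_j^{(0)}=0$, so $X_{\chi_j}(v)$ only has $z$-components. Let $W=X_{\chi_1}(v)$. The part of degree one in $z$ of the equation $\{h,\chi_1\}+P=F_1$ reads
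\begin{equation}\label{stat}
dh(W)z+dP(v)z=0\quad\text{for all }z .
\end{equation}
This means that $-(k^2-1)W_k$ is the $k$-th Fourier coefficient of $2\cos2x\,|v|^2v$ for $|k|\ge3$. The nonzero components of $W$ are thus
$$W_3=-\frac{(J+q)\xi_1}8,\quad W_{-3}=-\frac{(J+p)\xi_{-1}}8,\quad W_5=-\frac{\xi_1^2\bar\xi_{-1}}{24},\quad W_{-5}=-\frac{\xi_{-1}^2\bar\xi_1}{24}.$$

We have $\tau(v)=v+W+v'+W'+O(\|v\|^7)$, where $v'$ and $W'$ have degree $5$ in $v$ and are carried by the modes $|k|=1$ and $|k|\ge3$ respectively. The term $v'$ is one half of the component on the modes $\pm1$ of the vector field of $\chi_1^{(1)}=2\Re\sum iW_k(v)\bar z_k$, evaluated at $z=W$. Since $P(v)=JK$, it follows that
$$dP(v)v'=\tfrac12\{JK,\chi_1^{(1)}\}\big|_{z=W}=-\Re\sum i\dot W_k\bar W_k .$$
Here the dot is the derivative along the flow of $JK$, that is, $i\dot\xi_{\pm1}=K\xi_{\pm1}+J\xi_{\mp1}$.

We now expand the identity $\sum F_j(v)=(h+P)(\tau(v))$. By \eqref{stat}, $W'$ drops out in degree $8$, and we get
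\begin{align*}
F_2^{(0)}&=-h(W)=-\tfrac18(J^3+5Jpq)-\tfrac1{24}Jpq,\\
F_3^{(0)}&=\int\cos2x\,\big(4|v|^2|W|^2+2\Re(\bar v^2W^2)\big)dx-\Re\sum i\dot W_k\bar W_k .
\end{align*}
The first line is the announced value of $F_2^{(0)}$. It also gives the last assertion, because the $z$-component of $\tau^{-1}(v)$ is $-W+O(\|v\|^5)$. For the second line, set $S=\sum|W_k|^2=J(9J^2+46pq)/576$. Then
\begin{align*}
4\int\cos2x\,|v|^2|W|^2dx&=2KS+4J\Re(W_5\bar W_3+W_{-5}\bar W_{-3})\\
&=2KS+JK\,\frac{6J^2+12pq}{576},\\
2\Re\int\cos2x\,\bar v^2W^2dx&=2\Re\big[(\bar\xi_1^2+\bar\xi_{-1}^2)(W_3W_{-3}+W_5W_{-5})\big]\\
&\qquad+4\Re\big[\bar\xi_1\bar\xi_{-1}(W_5W_{-3}+W_{-5}W_3)\big]\\
&=JK\,\frac{18J^2+28pq}{576},\\
\Re\sum i\dot W_k\bar W_k&=KS+JK\Big[\frac{(J+p)^2+(J+q)^2}{128}+\frac{4pq-p^2-q^2}{1152}\Big]\\
&=KS+JK\,\frac{22J^2-6pq}{576}.
\end{align*}
Hence $F_3^{(0)}=JK(11J^2+92pq)/576$, which is the announced value.
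\end{proof}

Proposition \ref{NF} holds, with the same constants, for the restriction of $H$ to the modes $|k|\le k_*$, where $k_*\ge5$. Until the end of Section 3 we work with such a truncation, so that all flows are finite dimensional. No constant will depend on $k_*$.

\subsection{An adiabatic invariant}

We consider the level $M=\mu$ and rescale the new variables by $\mu^{-1/2}$. The Hamiltonian becomes $M+h+\sum\mu^jF_j$, on the level $M=1$. Where $ab\ne0$ we write
$$a=\sqrt{\tfrac12(M-N+K)}\,e^{-i(\varphi+\theta)},\quad b=\sqrt{\tfrac12(M-N-K)}\,e^{-i(\varphi-\theta)},\quad z=e^{-i\varphi}w .$$
The Liouville form $\frac i2\sum(\bar\xi_kd\xi_k-\xi_kd\bar\xi_k)$ becomes $Md\varphi+Kd\theta$ plus the same form in $w$, so these coordinates are canonical. By gauge invariance $\varphi$ is cyclic. We obtain the reduced system
$$\dot\theta=\partial_K\Hc,\quad\dot K=-\partial_\theta\Hc,\quad i\dot w=\partial_{\bar w}\Hc,\qquad\Hc=h+\sum_{j\ge1}\mu^jF_j\Big|_{M=1,\ \varphi=0}.$$
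Fix $K_0\in(-1,1)$ and $0<\delta<1/20$, and set
$$R=\mu^{-\frac14+\delta},\qquad r=\mu^{2\delta},\qquad\rho=\mu^{1-\delta},\qquad\Lambda=\frac{8-\delta}\mu .$$
For $0<s\le3$, let $\Uc_s$ be the complex domain
$$\Uc_s=\{|K-K_0|<sr,\ |\Im\theta|<s,\ \|w\|<s\rho,\ \|\bar w\|<s\rho\}.$$

\begin{proposition}\label{adiab}
For $\mu$ small enough there is a real analytic function $\tilde h$ on $\Uc_1$ such that
$$|\tilde h-h|\le C\mu^3,\qquad|\{\tilde h,\Hc\}|\le R^{-\Lambda}.$$
\end{proposition}

\begin{proof}
\emph{Step 1: norms.} We measure tangent vectors by
$$|X|_*=\max\big(|X_K|/r,\ |X_\theta|,\ \|X_w\|/\rho,\ \|X_{\bar w}\|/\rho\big).$$
The flows of $h$, $K$ and $N$ commute, preserve $\Uc_s$, and are isometries for $|\cdot|_*$. We expand a function $F$ holomorphic on $\Uc_s$ in Fourier series with respect to the last two flows:
$$F=\sum_{n,l\in\Z}F_{n,l},\qquad\{F_{n,l},K\}=inF_{n,l},\qquad\{F_{n,l},N\}=ilF_{n,l}.$$
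So $F_{n,l}$ is proportional to $e^{in\theta}$, and $l$ is its degree in $\bar w$ minus its degree in $w$. We define
$$[F]_s=\sum_{n,l}R^{|n|+|l|}\sup_{\Uc_s}|X_{F_{n,l}}|_* .$$
The indices $(n,l)$ add under Poisson brackets. The Cauchy inequality therefore gives $[\{F,\chi\}]_{s-\lambda}\le2\lambda^{-1}[F]_s[\chi]_s$. Write $\ad_\chi F=\{F,\chi\}$. Applying this bound $\ell$ times with the loss $\lambda/\ell$, we get
\begin{equation}\label{lie}
\frac1{\ell!}\,[\ad_\chi^\ell F]_{s-\lambda}\le\Big(\frac{2e[\chi]_s}\lambda\Big)^\ell[F]_s .
\end{equation}

\smallskip
\emph{Step 2: size of the perturbation.} By Proposition \ref{NF}(iii)--(iv), $\Hc=\Hc_*+g_0$, where
$$\Hc_*=h+\mu(K+K_0N),\qquad g_0=\mu(K-K_0)N+\mu\big(F_1^{(3)}+F_1^{(4)}\big)+\sum_{j\ge2}\mu^jF_j .$$
We claim that
\begin{equation}\label{alpha}
[g_0]_3\le\alpha:=C\mu^{1+2\delta}.
\end{equation}
The first term has $n=l=0$ and contributes $O(\mu r)$.

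On $\Uc_3$ the functions $a,\bar a,b,\bar b$ of $(K,N,\theta)$ are bounded, together with their first derivatives. By Proposition \ref{NF}(ii) and the Cauchy inequalities, the derivatives of $F_j^{(d)}$ in $K,N,\theta$ are at most $C^j\rho^d$. For $d\ge1$, its gradient in $(z,\bar z)$ has norm at most $C^j\rho^{d-1}$. Since $\rho^2\le r$, we obtain on $\Uc_3$
$$|X_{F_j^{(0)}}|_*\le C^j/r,\qquad|X_{F_j^{(d)}}|_*\le C^j\rho^{d-2}\quad(d\ge1).$$
The Fourier components of $F_j^{(d)}$ obey the same bounds. They vanish unless $|n|\le2j+2-d$ and $|l|\le d$. So $[F_j^{(d)}]_3$ is bounded by the same quantities multiplied by $C^jR^{2j+2}$.

For $j=2$ and $d\in\{0,2\}$, the factor $R^6$ can be replaced by $R^4$. Indeed, if $d=2$ then $l=0$ by Proposition \ref{NF}(iii), and $|n|\le4$. If $d=0$, a monomial $a^{3-\beta}\bar a^{3-\beta'}b^\beta\bar b^{\beta'}$ has $l=0$ and $n=2(\beta-\beta')$. The reflection symmetry forces $\beta-\beta'$ to be even, so $|n|\le4$.

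As $\mu R^2\to0$, each sum over $j$ is dominated by its first term. The contributions to $[g_0]_3$ are, up to constants,
$$\begin{array}{lll}
d\in\{0,2\},&j=2:&\mu^2R^4/r=\mu^{1+2\delta},\\
d\in\{0,2\},&j\ge3:&\mu^3R^8/r=\mu^{1+6\delta},\\
d=1,&j\ge5:&\mu^5R^{12}/\rho=\mu^{1+13\delta},\\
d\ge3,&j\ge1:&\mu R^4\rho=\mu^{1+3\delta}.
\end{array}$$
There is no term with $d=1$ and $j\le4$. This proves \eqref{alpha}.

\smallskip
\emph{Step 3: the homological equation.} Define the projection
$$\Pi g=\sum_{|n|+|l|\le\Lambda}\big(g_{n,l}-\langle g_{n,l}\rangle\big).$$
It satisfies $[\Pi g]_s\le2[g]_s$ and $[g-\Pi g]_s\le[g]_s$. For $|n|+|l|\le\Lambda$, set $\omega=\mu(n+K_0l)$ and
$$\kappa(t)=\frac{e^{i\omega t}-1}{e^{i\omega t_0}-1},\qquad\chi_{n,l}=\int_0^{t_0}\kappa(t)\,(\Pi g)_{n,l}\circ\Phi^t_h\,dt,$$
with $\kappa(t)=t/t_0$ if $\omega=0$. Since $|\omega|t_0\le2\pi(1-\delta/8)$, the kernel $\kappa$ is bounded on $[0,t_0]$ by a constant depending only on $\delta$.

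We have $\kappa(0)=0$ and $\kappa(t_0)=1$, the function $\kappa'-i\omega\kappa$ is constant, and $\langle\Pi g\rangle=0$. An integration by parts then gives $\{\chi_{n,l},h\}=(\Pi g)_{n,l}-i\omega\chi_{n,l}$. Hence $\chi=\sum\chi_{n,l}$ satisfies
\begin{equation}\label{homo}
\{\chi,\Hc_*\}=\Pi g,\qquad[\chi]_s\le C[\Pi g]_s,
\end{equation}
and $\chi$ is real when $g$ is real.

\smallskip
\emph{Step 4: iteration.} Let $m_*=\lceil\mu^{-1-\delta}\rceil$ and $s_m=3-m/m_*$. Note that $m_*\alpha=O(\mu^\delta)$. We construct, for $0\le m\le m_*$, Hamiltonians $\Hc_*+g_m$ on $\Uc_{s_m}$ such that
\begin{equation}\label{induction}
[g_m]_{s_m}\le(2-2^{-m})\alpha,\qquad[\Pi g_m]_{s_m}\le2^{1-m}\alpha .
\end{equation}
This holds for $m=0$. Given $g_m$, let $\chi$ solve \eqref{homo} with $g=g_m$. Then $[\chi]_{s_m}\le C2^{-m}\alpha$, which is much smaller than $1/m_*$. So $\Phi^t_\chi$ maps $\Uc_{s_{m+1}}$ into $\Uc_{s_m}$ for complex $|t|\le2$. The Lie series gives $(\Hc_*+g_m)\circ\Phi^1_\chi=\Hc_*+g_{m+1}$, with
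$$g_{m+1}=g_m-\Pi g_m+e_m,\qquad e_m=\sum_{\ell\ge1}\frac1{\ell!}\ad^\ell_\chi\Big(g_m-\frac{\Pi g_m}{\ell+1}\Big).$$
By \eqref{lie}, for $\mu$ small,
$$[e_m]_{s_{m+1}}\le Cm_*\alpha\,2^{-m}\alpha\le2^{-m-1}\alpha .$$
Since $\Pi g_{m+1}=\Pi e_m$, this proves \eqref{induction} at the next rank.

\smallskip
\emph{Step 5: conclusion.} Let $\sigma:\Uc_2\to\Uc_3$ be the composition of these $m_*$ flows, and let $g=g_{m_*}$. The displacements are summable. So $\sigma^{-1}$ is defined on $\Uc_1$, takes its values in $\Uc_2$, and satisfies $|\sigma^{-1}-\mathrm{id}|_*\le C\alpha$. Set $\tilde h=h\circ\sigma^{-1}$. Since $|dh\cdot X|\le C\rho^2|X|_*$ on $\Uc_3$, we get
$$|\tilde h-h|\le C\rho^2\alpha\le C\mu^3 .$$
Next, $\{\tilde h,\Hc\}\circ\sigma=\{h,g\}$. The only parts of $g$ which may fail to commute with $h$ are $\Pi g$ and the components with $|n|+|l|>\Lambda$. Therefore
$$|\{h,g\}|\le C\rho^2\alpha\,\big(2^{-m_*}+R^{-\Lambda}\big)\quad\text{on }\Uc_2 .$$
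Finally $2^{-m_*}\le R^{-\Lambda}$, because $\Lambda\log R=O(\mu^{-1}\log\frac1\mu)$.
\end{proof}

\section{Dynamical consequences}

Let $\psi$ be a solution whose datum satisfies \eqref{data}, and let $\mu=M(\psi(0))=\e^2+O(\e^4)$. The concentration on two modes only requires the conservation laws.

\begin{lemma}\label{global}
The solution is global and $h(\psi(t))=O(\e^4)$ for all $t\in\R$. In particular $\|\psi(t)\|=O(\e)$ and $J(\psi(t))=\mu+O(\e^4)$.
\end{lemma}

\begin{proof}
Near the origin, $|P+G|\le C\|\psi\|^4=C(M+h)^2$. Initially $h=O(\e^6)$. The conservation of $M$ and $H$ thus gives $h\le C\e^4+C(\mu+h)^2$ as long as $\psi$ stays near the origin. By continuity $h=O(\e^4)$ on the whole interval of existence, which is therefore $\R$. We conclude by \eqref{coercive}. The argument applies with or without truncation.
\end{proof}

Set $u=\mu^{-1/2}\tau^{-1}(\psi)$. By Proposition \ref{NF}(i),
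\begin{equation}\label{close}
\psi(t)=\mu^{1/2}u(t)+O(\e^3),\qquad u(0)=Ae^{ix}+Be^{-ix}+O(\mu)
\end{equation}
in $H^1$. From now on $a,b,h,K,N,\theta,w$ refer to $u$. We take $K_0=2\Re A\bar B$. Then $1-K_0^2=|A^2-B^2|^2>0$, as required in Section 2.2. Given $c<4$, we fix $\delta$ so small that $2(\frac14-\delta)(8-\delta)>c$. For $\e$ small this ensures
\begin{equation}\label{time}
T_\e\le\mu^3R^\Lambda .
\end{equation}

\begin{lemma}\label{trap}
For $|t|\le T_\e$ one has $h(t)=h(0)+O(\mu^3)$, $\|w(t)\|=O(\mu)$ and $K(t)=K_0+O(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{close}, $h(0)=O(\mu^2)$ and $K(0)=K_0+O(\mu)$, so the reduced orbit starts in $\Uc_1$. As long as it stays there and $|t|\le T_\e$, Proposition \ref{adiab} and \eqref{time} give $h(t)=h(0)+O(\mu^3)$. Hence $\|w\|=O(\mu)$ by \eqref{coercive}. At such points $\Hc=h+\mu K+O(\mu^2)$, so the conservation of $\Hc$ gives $K(t)=K(0)+O(\mu)$. Since $\mu=o(\rho)$ and $\mu=o(r)$, the orbit cannot reach the boundary of $\Uc_1$.
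\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $|t|\le T_\e$. By Lemma \ref{trap} and \eqref{close}, the modes $|k|\ge3$ of $\psi(t)$ have norm $O(\e^3)$. This is the first line of \eqref{beat}. Set $\Theta(t)=2\theta(t)-2\theta(0)$. Then
$$\dot\Theta=2\partial_K\Hc=2\mu+O(\mu^2).$$
Moreover $2a\bar b=\sqrt{(1-N)^2-K^2}\,e^{-2i\theta}$, and the square root is constant up to $O(\mu)$. Hence
$$2a\bar b\,(t)=2a\bar b\,(0)\,e^{-i\Theta(t)}+O(\mu)=(A+B)(\bar A-\bar B)e^{-i\Theta(t)}+O(\mu).$$
Taking the real part and using \eqref{close} gives the second line of \eqref{beat}.

It remains to remove the truncation. The truncated solutions, issued from the projections of $\psi(0)$, stay in a small ball of $\Ho$ by Lemma \ref{global}. The nonlinearity is Lipschitz on this ball. By Duhamel's formula and Gronwall's lemma, they converge to $\psi$ in $C([-T_\e,T_\e],H^1)$ as $k_*\to\infty$. The corresponding functions $\Theta$ are uniformly Lipschitz, so a subsequence converges uniformly. All the estimates pass to the limit, those on $\dot\Theta$ holding almost everywhere.
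\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}]
Here $\mu=\e^2$, $K_0=0$ and $(A+B)(\bar A-\bar B)=i$, which gives the formula for $D$. At $\psi(0)$ we have $h=P=0$, so $\Hc=0$ along the orbit. We also have $D(\psi(0))=0$, so Proposition \ref{NF}(v) and Lemma \ref{trap} give
$$h(t)=\tfrac7{24}\mu^2+O(\mu^3),\qquad0\le N(t)\le\tfrac7{192}\mu^2+O(\mu^3).$$
Since $\|w\|=O(\mu)$, Proposition \ref{NF}(iii)--(iv) shows that
$$\Hc=h+\mu K(1+N)+\mu^2F_2^{(0)}+\mu^3F_3^{(0)}+O(\mu^4),$$
and the $K$-derivative of the remainder is also $O(\mu^4)$. In $F_2^{(0)}$ and $F_3^{(0)}$ we substitute $J=1-N$ and $D^2=(J^2-K^2)\gamma$, where $\gamma=\cos^22\theta$. Recall that $K=O(\mu)$. The equation $\Hc=0$ then yields
$$K=-\tfrac16\mu\gamma+O(\mu^2).$$
Therefore
\begin{align*}
\dot\Theta=2\partial_K\Hc&=2\mu(1+N)-\tfrac23\mu^2K\gamma+\tfrac1{288}\mu^3(34-23\gamma)+O(\mu^4)\\
&=2\mu+2\mu N+\tfrac1{288}\mu^3(32\gamma^2-23\gamma+34)+O(\mu^4).
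\end{align*}
On $[0,1]$ the quadratic polynomial lies between $29$ and $43$. So $(\dot\Theta-2\mu)/\mu^3$ lies between $\frac{29}{288}>\frac1{10}$ and $\frac{43}{288}+\frac7{96}=\frac29<\frac14$, up to $O(\mu)$. The truncation is removed as before.

The upper bound in \eqref{sharp} follows at once. For the lower bound, choose $t\in[T/2,T]$ with $2\e^2t\in2\pi\Z$. Then $\Theta(t)-2\e^2t$ belongs to $[\e^6T/20,\,1/4]$, so $\sin\Theta(t)\ge\e^6T/40$. The error $O(\e^4)$ is absorbed when $C$ is large.
\end{proof}

\section{Beyond the stability time}

\subsection{An equation for which the beating stops}

\begin{proof}[Proof of Theorem \ref{stop}]
Let $\tau$ and $F_j$ be given by Proposition \ref{NF} for $G=0$, without truncation. Set $y=(\xi_3+\xi_{-3})/\sqrt2$. For $n\in4\N$ with $n\ge8$, define
$$Y_n=i\big(a^{n+1}\bar b^n\bar y-\bar a^{n+1}b^ny\big),\qquad I_n=|\xi_{n+1}|^2+|\xi_{-n-1}|^2 .$$
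We set
$$\tilde G=\tfrac18\big(M+N-|y|^2\big)K^2+\sum_nI_nY_n,\qquad G=\Big(\tilde G-\sum_{j\ge2}F_j\Big)\circ\tau^{-1}.$$
The vector field of $I_nY_n$ is $O(n\|\zeta\|^{2n+3})$, and both symmetries are respected since $n$ is even. Hence $G$ is admissible, and
$$(M+h+P+G)\circ\tau=\tilde H:=M+h+F_1+\tilde G .$$

\smallskip
\emph{An invariant subspace.} Fix $n$ and let $k=n+1\ge9$. We claim that a solution of \eqref{res} with three entries in $\Sigma=\{\pm1,\pm3,k\}$ is paired. By symmetry, suppose that $k_1,k_2,k_3\in\Sigma$ and $|k_3|\notin\{|k_1|,|k_2|\}$. If $k_3=k$, then $k_4^2<0$. If $|k_3|\le3$, there are three cases.
\begin{itemize}
\item If neither $k_1$ nor $k_2$ equals $k$, then $k_4^2\in\{17,-7\}$.
\item If exactly one of them equals $k$, then $k_4^2=k^2\pm8$, which is not a square.
\item If both equal $k$, then $|k_4|\ge2k-5$, so that $k_4^2>2k^2$.
\end{itemize}
All cases are impossible, which proves the claim. Consequently $X_{F_1}=X_{K(M+N)}$ on the span of the modes in $\Sigma$.

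It follows that $X_{\tilde H}$ is tangent to the complex span $V_n$ of $\cos x$, $\sin x$, $\cos3x$ and $e^{ikx}$. On $V_n$ we have $N=|y|^2+I_n$. With $M'=M+I_n$, the Hamiltonian on $V_n$ is
$$\tilde H=M+(k^2-1)I_n+\big(1+\tfrac18K\big)E+I_nY_n,\qquad E=8|y|^2+M'K .$$
The functions $M$, $I_n$ and $Q=K+(2n+1)|y|^2$ generate rotations of the phases which leave $Y_n$ invariant. They are therefore first integrals.

\smallskip
\emph{The drift.} Define $\e=\e_n>0$ by $\e^2+2\e^{10}=8/(2n+1)$. Let $\zeta(t)\in V_n$ be the orbit of
$$\zeta(0)=\e(\cos x+\sin x)+\e^5e^{ikx}.$$
Along it, $I_n=\e^{10}$, $Q=0$ and $(2n+1)M'=8$. The identity
$$E=M'Q+\big(8-(2n+1)M'\big)|y|^2$$
shows that, along the orbit, $E=0$ and $X_E$ is a real combination of $X_Q$ and $X_{M'}$. So $X_{\tilde H}$ differs from $\e^{10}X_{Y_n}$ by a time dependent real combination of $X_M,X_{I_n},X_Q$. These fields commute with $X_{Y_n}$ and preserve $|a|,|b|,|y|$. Hence the three moduli evolve as they do under the flow of $\e^{10}Y_n$.

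For that flow, set $\beta=ib$. Initially $a=\beta=\e/\sqrt2$ and $y=0$. Since $4$ divides $n$, the variables $a,\beta,y$ remain real, and
$$\dot y=\e^{10}a^{n+1}\beta^n,\qquad a^2=\tfrac12\e^2-(n+1)y^2,\qquad\beta^2=\tfrac12\e^2+ny^2 .$$
The points where $a=0$ are equilibria, so $a$ stays positive. Thus, for $t\ge0$, $y$ increases and $a$ decreases.

Given $c>8$, choose $\eta\in(0,1)$ with $8(1+\eta)<c$. As long as $a\ge\e^{1+\eta}$ we have $\dot y\ge\e^{10+(1+\eta)(2n+1)}$. Since $y\le1$, it follows that
$$a(t)\le\e^{1+\eta}\quad\text{for all }t\ge\e^{-10-(1+\eta)(2n+1)}.$$
As $2n+1\le8/\e^2$, this covers all $t\ge\e^{-c/\e^2}$ when $n$ is large. For such $t$ we get $|D(\zeta(t))|\le2|a||b|\le2\e^{2+\eta}$.

Finally, $\psi_n=\tau(\zeta)$ solves \eqref{nlsG}. Since $k\e^5=O(\e^3)$, we have $\|\zeta(t)\|=O(\e)$ and $\psi_n(t)=\zeta(t)+O(\e^3)$ in $H^1$ for all $t$. Hence $\psi_n(0)$ has the required form, and $D(\psi_n(t))=D(\zeta(t))+O(\e^4)$.
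\end{proof}

\subsection{Solutions which beat forever}

\begin{proof}[Proof of Theorem \ref{forever}]
Let $q$ be an integer nearest to $4/\e^2$, and set $\nu=4/q=\e^2+O(\e^4)$. We look for a solution $\psi=\nu^{1/2}e^{-it}U(\nu t,x)$. The equation for $U(s,x)$ is
$$\Lc U=\Nc(U),\qquad\Lc=i\partial_s+\nu^{-1}(\partial_x^2+1),\qquad\Nc(U)=2\cos2x\,|U|^2U .$$
Let $\mathcal X$ be the real Banach space of the series $U=\sum_{n,k\text{ odd}}U_{n,k}e^{i(ns+kx)}$ such that $U(-s,x)=\overline{U(s,x)}$, with the norm $\sum|k||U_{n,k}|$. Then $\Nc$ is a continuous cubic map of $\mathcal X$ into itself. The symbol of $\Lc$ is
$$\lambda(n,k)=-n-\tfrac14q(k^2-1).$$
It is an odd integer, so $\|\Lc^{-1}\|\le1$ on $\mathcal X$.

Let $\Pi_0$, $\Pi_1$, $\Pi_2$ be the projections on the index sets
$$\Gamma_0=\{|k|=1\},\quad\Gamma_1=\{|k|\ge3,\ |\lambda|\le q/4\},\quad\Gamma_2=\{|k|\ge3,\ |\lambda|>q/4\}.$$
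The equation $i\partial_sU=\Pi_0\Nc(U)$ on the range of $\Pi_0$ has the Hamiltonian $JK=|a|^4-|b|^4$. It reads
\begin{equation}\label{model}
i\dot a=2|a|^2a,\qquad i\dot b=-2|b|^2b,
\end{equation}
and $U_0=e^{-is}\cos x+e^{is}\sin x\in\mathcal X$ is a solution. The function $(1-\Pi_0)\Nc(U_0)$ only has modes with $|n|\le3$ and $|k|\ge3$, on which $|\lambda|\ge q$. Hence
\begin{equation}\label{resid}
U_0-\Lc^{-1}\Nc(U_0)=O(\nu).
\end{equation}

Let $\Bc=d\Nc(U_0)$, that is,
$$\Bc V=4\cos2x\,|U_0|^2V+2\cos2x\,U_0^2\,\bar V .$$
We show that $1-\Lc^{-1}\Bc$ has an inverse bounded uniformly in $q$. Since $|U_0|^2=1+\cos2s\sin2x$, the first term of $\Bc$ shifts $(n,k)$ by $(n',k')$ with $|n'|\le2$ and $0<|k'|\le4$. The second term sends $n$ to $-n+n'$ with $|n'|\le2$. On $\Gamma_1$ one has $n\le-7q/4$. For large $q$ we deduce three facts.
\begin{itemize}
\item $\Pi_2\Lc^{-1}\Bc=O(\nu)$, by the definition of $\Gamma_2$.
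\item $\Pi_0\Lc^{-1}\Bc\Pi_1=O(\nu)$, because the range of $\Bc\Pi_1$ is carried by $|n|\ge q$.
\item $\Pi_1\Bc\Pi_1=0$. Indeed, the second term of $\Bc$ sends $\Gamma_1$ into $\{n>0\}$. As for the first term, two points of $\Gamma_1$ whose indices $n$ differ by at most $2$ have the same $k^2$. This would require $k'=0$ or $|k'|=2|k|\ge6$.
\end{itemize}
In the order $(\Pi_2,\Pi_0,\Pi_1)$, the operator $1-\Lc^{-1}\Bc$ is thus block lower triangular up to $O(\nu)$. Its blocks are uniformly bounded, and the diagonal ones are $1$, $\mathcal T$, $1$, where
$$\mathcal T=1-(i\partial_s)^{-1}\Pi_0\Bc\quad\text{on }\Pi_0\mathcal X .$$

The operator $\mathcal T$ does not depend on $q$, and it is a compact perturbation of the identity. Let $f_+(s)e^{-is}\cos x+f_-(s)e^{is}\sin x$ be in its kernel. Linearizing \eqref{model} gives $i\dot f_\pm=\pm2\Re f_\pm$. So $\Re f_\pm$ is constant, and by periodicity $f_\pm$ is a purely imaginary constant. The symmetry $f_\pm(-s)=\overline{f_\pm(s)}$ forces $f_\pm=0$. Hence $\mathcal T$ is invertible, and the uniform bound follows.

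By \eqref{resid}, the map
$$V\mapsto V-(1-\Lc^{-1}\Bc)^{-1}\big(U_0+V-\Lc^{-1}\Nc(U_0+V)\big)$$
is a contraction of a ball of radius $C\nu$ in $\mathcal X$. Its fixed point gives a solution $U=U_0+O(\nu)$, and the corresponding $\psi$ belongs to $C(\R,\Ho)$. Since $J(U_0(s))=1$, $D(U_0(s))=\sin2s$ and $\nu^{1/2}=\e+O(\e^3)$, the theorem follows.
\end{proof}

\section{Generalizations and comments}

\begin{itemize}
\item If $\psi$ solves \eqref{nls} and $p\ge1$ is an integer, then $p\,\psi(p^2t,px)$ solves the equation with $\cos2px$ in place of $\cos2x$. Our results therefore transfer to the pair of modes $\pm p$.

\item The exponents $4$ and $8$ come from the same resonance. The beating has frequency $2\e^2$ and the first fast frequency is $8$, so they first resonate through the harmonic of order $4/\e^2$ of the beating. The proof of Proposition \ref{adiab} gains a factor close to $\e$ for each harmonic, while the monomial $Y_n$ costs $\e^2$ for each harmonic.

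\item In the example of Section 4.1, $|y|^2$ tends to $\e_n^2/(2n+2)\sim\e_n^4/8$. So the error $O(\e^4)$ in the estimate of $J$ for all times is optimal in the admissible class.

\item The restriction to $\Ho$ is automatic for data carried by the modes $\pm1$. For perturbed data it is a real assumption: if the mode $k=0$ is excited, then $h$ is no longer positive and Lemma \ref{trap} does not follow.

\item The solutions of Theorem \ref{forever} are quasi-periodic, and $|\psi|$ is periodic in time. The perturbation of Theorem \ref{stop} is nonlocal. It would be interesting to know whether \eqref{nls} itself has solutions, with data as in \eqref{data} and $\e$ arbitrarily small, whose beating stops.
\end{itemize}

\end{document}
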